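\documentclass[leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\bF{\mathbb{F}}
\newcommand\bC{\mathbb{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\DeclareMathOperator\Card{\sharp}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\length{length}
\newcommand\case[1]{\textup{(}\textit{#1}\textup{)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title[A sharp bound on points of given order]{A sharp bound on the number of torsion points of given order on curves embedded in their jacobians}
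\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic curves, Jacobians, Torsion points, Maximal curves}
\subjclass[2020]{Primary 14H40, 11G10; Secondary 14H60, 11G20}

\begin{document}

\begin{abstract}
We prove that a curve of genus $g\geq 2$, embedded in its jacobian by means of any base point, contains at most $N^2+2(g-1)(N-1)$ points of order dividing $N$. This holds for every $N$ and in every characteristic, and answers a question of Boxall, who had obtained a weaker quadratic bound under an extra hypothesis. For $N\geq 3$, equality holds exactly when $q=N-1$ is a power of the characteristic, the curve is maximal over $\bF_{q^2}$ and the base point is rational. The proof rests on a slope inequality for the sheaf of relations between translates and derivatives of the theta function.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth proper connected curve of genus $g\geq 2$ over an algebraically closed field $k$, whose characteristic $p\geq 0$ is arbitrary. We choose a point $\infty\in X(k)$ and identify $X$ with its image under the map $\xi\mapsto[\xi]-[\infty]$ to the jacobian $J$. For $N\geq 1$, let $X[N]$ be the set of $\xi\in X(k)$ with $N\xi=0$ in $J$. We write $W_r\subseteq J$ for the sum of $r$ copies of $X$.

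Developing an idea of Coleman, Kaskel and Ribet \cite{CKR99}, Boxall \cite{Bo23} showed that $\Card X[N]\leq g(N-1)^2$ for $N\geq 3$, apart from certain cases in which $N-1$ is a power of $p$. In those cases he obtained $g(N+1)^2$, provided $(p,N)\neq(2,3)$. These bounds have total degree three in $g$ and $N$. In \cite{Bo22} he asked whether a polynomial of total degree two would suffice, and gave the following partial answer.

\begin{theorem}[{\cite[Theorem~1.2]{Bo22}}]\label{theo:old}
If $N\geq 2g-1$ and the image of $X$ under multiplication by $N-g+1$ does not lie in $-W_{g-1}$, then
\[
\Card X[N]\leq(3-\tfrac1g)N^2+(8-\tfrac1g)N+4g.
\]
\end{theorem}

The second hypothesis is automatic when $p=0$ or $p>N$, but not in general. We remove both hypotheses and find the best possible polynomial.

\begin{theorem}\label{theo:main}
For every $N\geq 1$,
\begin{equation}\label{eq:main}
\Card X[N]\leq N^2+2(g-1)(N-1).
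\end{equation}
\end{theorem}

So Boxall's question has a positive answer. With $q=N-1$, the right hand side of \eqref{eq:main} becomes $q^2+1+2gq$. When $q$ is a prime power, this is the Hasse--Weil upper bound for the number of $\bF_{q^2}$-points on a curve of genus $g$, and curves that attain it are called \emph{maximal}. As observed in \cite[\S~7.7.1]{Bo22}, the rational points of such a curve are exactly its points of order dividing $q+1$, if the base point is rational. We show that there are essentially no other cases of equality.

\begin{theorem}\label{theo:equality}
\case{a} Let $N\geq 3$. Equality holds in \eqref{eq:main} if and only if $p>0$, $q=N-1$ is a power of $p$, and $X$ has a model over $\bF_{q^2}$ which is maximal and on which $\infty$ is rational.

\case{b} Let $N=2$. Equality holds in \eqref{eq:main} if and only if $p\neq 2$, $X$ is hyperelliptic and $\infty$ is a Weierstrass point.
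\end{theorem}

\begin{cor}\label{cor:optimal}
Fix $g\geq 2$. There are infinitely many $N$ for which equality holds in \eqref{eq:main} for some curve of genus $g$ in some characteristic. Hence any polynomial in $N$ that bounds $\Card X[N]$ for all curves of genus $g$ is at least $N^2+2(g-1)(N-1)$ for all large $N$.
\end{cor}

Quadratic bounds were known in some other situations. For complex curves of genus two, Pareschi \cite{Pa21} obtained $\frac32N^2$. For non-isotrivial curves over function fields, Looper, Silverman and Wilms \cite{LSW21} bounded the number of all torsion points by $16g^2+32g+124$. In characteristic zero that number is finite by Raynaud \cite{Ra83}, and bounded in terms of $g$ by K\"uhne \cite{Ku21}; see also Dolce and Zucconi \cite{DZ26} for related bounds on multiplicities of curves in complex abelian varieties. In those settings \eqref{eq:main} is of interest only when $N$ is not too large compared with $g$. Over $\overline{\bF}_p$, where every point is torsion, there is no bound independent of $N$.

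Our method is modelled on the way St\"ohr and Voloch \cite{SV86} derive the Hasse--Weil bound, by comparing a jet of the curve at a variable point $\xi$ with the image of $\xi$ under Frobenius. We replace that image by the point $(1-N)\xi$, which equals $\xi$ precisely when $\xi\in X[N]$. This point does not usually lie on $X$, so the comparison has to take place in $J$. We construct a vector bundle $\cE_N$ of rank $N$ on $X\times J$, with a section $\sigma$ formed from $N-1$ Taylor coefficients of one translate of the theta function and the value of another. The key fact, proved in \S\S~\ref{sec:slopes}--\ref{sec:bundle}, is that the kernel of $\sigma$ is nearly semistable on the generic fibre. The reason is that no ample divisor on $J$ has smaller degree than the theta divisor. Using theorems of Mehta--Ramanathan and Faltings, we convert this in \S~\ref{sec:curves} into a vanishing statement on an auxiliary curve. Theorem~\ref{theo:main} then follows from a degree computation in \S~\ref{sec:degrees}. Theorem~\ref{theo:equality} is proved in \S~\ref{sec:equality}, and \S~\ref{sec:examples} contains comparisons and examples.

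\section{Upper bounds on slopes}\label{sec:slopes}

In this section $(A,\Theta)$ is a principally polarized abelian variety of dimension $g\geq 2$ over an algebraically closed field. Standard facts on abelian varieties can be found in \cite{Mu70}. For $x\in A$ let $t_x$ be translation by $x$, and put $L_x=t_x^*\cO_A(\Theta)$. We normalize the slope of a non-zero torsion-free sheaf $G$ by
\[
\mu(G)=\frac{c_1(G)\cdot\Theta^{g-1}}{g!\,\rk G},
\]
so that $\mu(L_x)=1$.

\begin{lemma}\label{lem:small}
Let $D\geq 0$ be a divisor on $A$ with $D\cdot\Theta^{g-1}<g!$. There is a non-zero abelian subvariety $B\subseteq A$ such that every divisor $D'\geq 0$ algebraically equivalent to $D$ is disjoint from a general translate of $B$.
\end{lemma}

\begin{proof}
If $D$ were ample, Riemann--Roch would give $D^g=g!\,\chi(\cO_A(D))\geq g!$. The Hodge-type inequality $(D\cdot\Theta^{g-1})^g\geq D^g\,(\Theta^g)^{g-1}$ (see \cite[\S~1.6]{La04}) would then give $D\cdot\Theta^{g-1}\geq g!$. So $D$ is not ample. By \cite[\S~6, Application~1]{Mu70}, $\cO_A(D)$ is therefore invariant under translation by a non-zero abelian subvariety $B$. It follows that $\cO_A(D')$ is algebraically trivial on every translate of $B$. A translate which is not contained in $D'$ must then be disjoint from it.
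\end{proof}

Suppose that a vector bundle is an iterated extension of copies of $L_x^{-1}$, and let $G$ be a subsheaf of rank $c$. The induced filtration of $G$ has $c$ non-zero graded pieces. Each is a subsheaf of $L_x^{-1}$, so its double dual is $L_x^{-1}(-D_i)$ for some $D_i\geq 0$. Thus
\begin{equation}\label{eq:det}
\det G\cong L_x^{-c}(-D),\qquad D=\sum_iD_i\geq 0.
\end{equation}

\begin{prop}\label{prop:slope}
Let $x,y\in A$ be such that $L_x\otimes L_y^{-1}$ is non-trivial on every non-zero abelian subvariety of $A$. Let $U$ be an iterated extension of copies of $L_x$, and let $\sigma\colon U^\vee\oplus L_y^{-1}\to\cO_A$ be a homomorphism which is non-zero on $L_y^{-1}$. If $G$ is a subsheaf of $\ker\sigma$ not contained in $U^\vee$, then
\[
\mu(G)\leq-1-\frac1{\rk G}.
\]
\end{prop}

\begin{proof}
Put $c=\rk G$. We compute $\det G$ in two ways. Since $\sigma$ is injective on $L_y^{-1}$, the projection $G\to U^\vee$ is injective. So $\det G\cong L_x^{-c}(-D)$ with $D\geq 0$, by \eqref{eq:det}. On the other hand, $G$ is an extension of a non-zero subsheaf of $L_y^{-1}$ by $G\cap U^\vee$, which has rank $c-1$. So $\det G\cong L_x^{1-c}\otimes L_y^{-1}(-D')$ with $D'\geq 0$. Comparing the two,
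\[
\cO_A(D'-D)\cong L_x\otimes L_y^{-1}\in\Pic^0(A).
\]
If $D\cdot\Theta^{g-1}<g!$, Lemma~\ref{lem:small} provides a translate of a non-zero abelian subvariety $B$ that misses both $D$ and $D'$. Then $L_x\otimes L_y^{-1}$ is trivial on this translate. Being translation invariant, it is trivial on $B$, contrary to hypothesis. Hence $D\cdot\Theta^{g-1}\geq g!$, which is the assertion.
\end{proof}

\section{The vector bundle $\cE_N$}\label{sec:bundle}

We now take $A=J$ and $\Theta=W_{g-1}$, and let $\vartheta$ be a section of $\cO_J(\Theta)$ with divisor $\Theta$. Theorem~\ref{theo:main} is trivial for $N=1$, so we fix $N\geq 2$ and set
\[
s=N-1,\qquad T=s\sum_{\xi\in X[N]}[\xi].
\]
Thus $T$ is a divisor on $X$ of degree $s\Card X[N]$. Let $\omega$ be the canonical bundle of $X$. We use the same letter for a sheaf on one factor of a product and for its pull-back to the product. For an integer $m$, let $\cL_m$ be the pull-back of $\cO_J(\Theta)$ under the map $X\times J\to J$, $(\xi,a)\mapsto m\xi+a$.

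Consider the morphism
\[
\psi\colon X\times X\times J\to J,\qquad\psi(\xi,\zeta,a)=N\zeta-s\xi+a.
\]
Let $\Delta\subseteq X\times X$ be the diagonal. For $j\geq 0$, restrict $\psi^*\cO_J(\Theta)$ to the subscheme $(j\Delta)\times J$, and let $\cU_j$ be the direct image under $(\xi,\zeta,a)\mapsto(\xi,a)$. This is a vector bundle of rank $j$ on $X\times J$. Since $\psi(\xi,\xi,a)=\xi+a$ and the conormal bundle of $\Delta$ is $\omega$, there are exact sequences
\begin{equation}\label{eq:jets}
0\to\cL_1\otimes\omega^{j-1}\to\cU_j\to\cU_{j-1}\to0\qquad(j\geq1).
\end{equation}
The section $\psi^*\vartheta$ induces compatible sections $\sigma_j$ of the $\cU_j$. Let $\sigma'$ be the section of $\cL_{-s}$ obtained by pulling back $\vartheta$.

The torsion points enter only through the next statement.

\begin{prop}\label{prop:bundle}
There is a subsheaf $\cE_N\subseteq\cU_s\oplus\cL_{-s}$ which contains the section $\sigma=(\sigma_s,\sigma')$ and for which the first projection gives an exact sequence
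\begin{equation}\label{eq:E}
0\to\cL_{-s}(-T)\to\cE_N\to\cU_s\to0.
\end{equation}
In particular, $\cE_N$ is a vector bundle of rank $N$.
\end{prop}

\begin{proof}
Let $\zeta\in X[N]$. On $X\times\{\zeta\}\times J$ the morphism $\psi$ is $(\xi,a)\mapsto-s\xi+a$. So $\psi^*\cO_J(\Theta)$ restricts there to $\cL_{-s}$, and $\psi^*\vartheta$ restricts to $\sigma'$. The scheme $(s\Delta)\cap(X\times\{\zeta\})$ is the divisor $s[\zeta]$ on $X$. Restricting to these intersections for all $\zeta\in X[N]$ gives a homomorphism $\cU_s\to\cL_{-s}|_{T\times J}$ that sends $\sigma_s$ to the restriction of $\sigma'$. Take for $\cE_N$ the sheaf of pairs in $\cU_s\oplus\cL_{-s}$ whose two components have the same image in $\cL_{-s}|_{T\times J}$.
\end{proof}

Let $\Omega$ be an algebraic closure of $k(X)$ and let $\eta\in X(\Omega)$ be the generic point. Write $U_j$ and $E$ for the bundles induced by $\cU_j$ and $\cE_N$ on the fibre $J_\Omega$ over $\eta$. Then $U_j$ is an iterated extension of copies of $L_\eta$, and
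\[
E=U_s\oplus L_{-s\eta}.
\]
Let $Z\subseteq J_\Omega$ be the zero scheme of the section $\sigma$ of $E$, and put
\[
K=\ker(\sigma\colon E^\vee\to\cO_{J_\Omega}).
\]
The scheme $Z$ lies in the two distinct irreducible divisors $\Theta-\eta$ and $\Theta+s\eta$, so it has codimension at least two. Hence $K$ has rank $s$ and the same determinant as $E^\vee$, and $\mu(K)=-N/s=-1-1/s$.

Let $v$ be a non-zero tangent vector to $X_\Omega$ at $\eta$. We identify all tangent spaces of $J_\Omega$ by translation.

\begin{lemma}\label{lem:generic}
Let $B\subseteq J_\Omega$ be a non-zero abelian subvariety, and let $\lambda\colon J_\Omega\to\Pic^0(B)$ be the homomorphism $x\mapsto(L_x\otimes L_0^{-1})|_B$. Then $\lambda(N\eta)\neq0$ and $\mathrm d\lambda(v)\neq0$.
\end{lemma}

\begin{proof}
The torsion points of $B$ are dense in $B$ and are $k$-rational, so $B$ and $\lambda$ are defined over $k$. The map $\lambda$ is the principal polarization followed by the dual of a closed immersion, so it is smooth and surjective. A non-zero invariant differential on $\Pic^0(B)$ therefore has non-zero pull-back to $J$. Its pull-back to $X$ is also non-zero, since restriction identifies the invariant differentials on $J$ with $H^0(X,\omega)$. Thus $\lambda|_X$ has non-zero differential at the generic point. In particular $\lambda|_X$ is not constant. Multiplication by $N$ is finite, so $N\lambda|_X$ is not constant either, and it does not vanish at $\eta$.
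\end{proof}

Since $(L_\eta\otimes L_{-s\eta}^{-1})|_B=\lambda(N\eta)$, Proposition~\ref{prop:slope} applies with $x=\eta$ and $y=-s\eta$.

\begin{cor}\label{cor:slope}
If $G\subseteq K$ is a subsheaf not contained in $U_s^\vee$, then $\mu(G)\leq-1-1/\rk G\leq\mu(K)$.
\end{cor}

\section{Vanishing on an auxiliary curve}\label{sec:curves}

We shall use the following two theorems. Both hold over an algebraically closed field of any characteristic. Stability always means slope stability.

\begin{theorem}[Mehta--Ramanathan]\label{theo:MR}
Let $H$ be a very ample divisor on a smooth projective variety of dimension at least two, and let $G$ be a torsion-free sheaf which is semistable (resp.\ stable) with respect to $H$. For all large $m$, the restriction of $G$ to a general member of $|mH|$ is semistable (resp.\ stable).
\end{theorem}

See \cite{MR82,MR84} and \cite[Theorems~7.2.1 and~7.2.8]{HL10}.

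\begin{theorem}[Faltings]\label{theo:Faltings}
Let $C$ be a smooth proper connected curve of genus at least two.

\case{a} If $G$ is a semistable vector bundle on $C$, there is a vector bundle $F\neq0$ with $H^0(C,G\otimes F)=H^1(C,G\otimes F)=0$.

\case{b} Let $(G_b)$ be a family of vector bundles on $C$ with constant determinant, parametrized by a smooth proper connected curve. Suppose that for some vector bundle $F\neq0$ we have $H^0(C,G_b\otimes F)=H^1(C,G_b\otimes F)=0$ for every $b$. Then the $G_b$ are semistable and all have the same Jordan--H\"older factors.
\end{theorem}

These are the two main lemmas in Faltings' construction of the moduli space of vector bundles; see \cite[Part~I]{Fa93} and \cite[Lemmas~3.1 and~4.2]{Se93}. Part \case{b} expresses the ampleness of the generalized theta divisor. It is needed only for Theorem~\ref{theo:equality}, as are parts \case{iii} and \case{iv} of the next Lemma. To lighten the notation, we write $|_C$ also for restriction from $J_\Omega$ to $C_\Omega$.

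\begin{lemma}\label{lem:C}
There is a smooth connected curve $C\subseteq J$, defined over $k$ and cut out by $g-1$ divisors linearly equivalent to multiples of $\Theta$, with the following properties. Here $e=\Theta\cdot C$ and $\tau=eN/s$.

\case{i} $C\not\subseteq\Theta$ and $C_\Omega\cap Z=\emptyset$.

\case{ii} There is an exact sequence $0\to K'\to K|_C\to K''\to0$ in which $K'\subseteq U_s^\vee|_C$, and $K''$ is an iterated extension of semistable bundles $G$ with $\deg G\leq-\tau\rk G$.

\case{iii} If $K$ is stable, so is $K|_C$.

\case{iv} If $\Hom(K,L_0^{-1})=0$, then $\Hom(K|_C,L_0^{-1}|_C)=0$.
\end{lemma}

\begin{proof}
Let $K^+$ be the term of the Harder--Narasimhan filtration of $K$ that collects the factors of slope greater than $-N/s$. By Corollary~\ref{cor:slope}, $K^+\subseteq U_s^\vee$.

We cut $J_\Omega$ by $g-1$ hypersurfaces in succession, each general and of sufficiently large degree with respect to $H=3\Theta$. The resulting curve is smooth and connected, satisfies \case{i}, and avoids the codimension two locus where some Harder--Narasimhan factor of $K$ is not locally free. By Theorem~\ref{theo:MR} these factors stay semistable at each step. Their restrictions to $C$ satisfy $\deg G|_C=e\,\mu(G)\rk G$. This gives \case{ii}, with $K'=K^+|_C$. Theorem~\ref{theo:MR} also gives \case{iii}.

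For \case{iv}, let $G$ be a reflexive sheaf without non-zero sections on a smooth projective variety of dimension at least two. The Enriques--Severi--Zariski lemma gives $H^1(G(-mH))=0$ for large $m$. So the restriction of $G$ to a general member of $|mH|$ has no non-zero sections, and it is again reflexive \cite[Corollary~1.1.14]{HL10}. We apply this repeatedly, starting with $G=K^\vee\otimes L_0^{-1}$, and note that $K$ is locally free along $C_\Omega$.

Finally, at each step the admissible hypersurfaces include a dense open subset of a projective space over $\Omega$. If the earlier hypersurfaces are defined over $k$, so is this projective space, and its $k$-points are Zariski dense. Hence all the choices can be made over $k$.
\end{proof}

We fix such a curve $C$. It has genus at least two, as its canonical bundle is ample by adjunction.

\begin{lemma}\label{lem:F}
There is a vector bundle $F$ on $C$, defined over $k$ and of some rank $\rho>0$, such that
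\[
\chi(F)=\tau\rho,\qquad H^0(C_\Omega,K''\otimes F)=0,\qquad H^1(C_\Omega,E^\vee\otimes F)=0.
\]
\end{lemma}

\begin{proof}
We first work over $\Omega$. Let $G$ run over the semistable factors of $K''$ and the two line bundles $L_\eta^{-1}|_C$ and $L_{-s\eta}^{-1}|_C$. Theorem~\ref{theo:Faltings}~\case{a} gives bundles $F_G$ such that $G\otimes F_G$ has no cohomology. After taking direct sums, we may suppose that they all have the same rank $\rho$ and that $s$ divides $\rho$. By Riemann--Roch, $\chi(F_G)=-\rho\deg G/\rk G$.

If $G$ is a factor of $K''$, then $\chi(F_G)\geq\tau\rho$. We replace $F_G$ by a subsheaf of rank $\rho$ with Euler characteristic $\tau\rho$; this keeps $H^0(G\otimes F_G)=0$. If $G$ is one of the two line bundles, then $\chi(F_G)=e\rho<\tau\rho$. We replace $F_G$ by a bundle of rank $\rho$ containing it, with Euler characteristic $\tau\rho$; this keeps $H^1(G\otimes F_G)=0$.

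The $F_G$ now have the same rank and degree, so they belong to one irreducible family defined over $k$. Indeed, for large $m$ each is an extension of a line bundle of fixed degree by $\cO_C(-m\Theta)^{\oplus(\rho-1)}$, and such extensions are parametrized by a vector bundle over a component of $\Pic(C)$. Each of our vanishing conditions defines a non-empty open subset of the parameter space over $\Omega$. The intersection of these subsets contains a $k$-point, and we take the corresponding bundle for $F$. The Lemma follows because $E^\vee$ is an iterated extension of the two line bundles.
\end{proof}

\section{Bounds on degrees of direct images}\label{sec:degrees}

We keep $C$, $F$, $e$, $\tau$ and $\rho$ as above. From now on $\cL_m$, $\cU_j$ and $\cE_N$ denote the restrictions of these bundles to the surface $X\times C$. Let $\pi\colon X\times C\to X$ be the projection. For a vector bundle $\cG$ on $X\times C$ put
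\[
\delta(\cG)=\deg\pi_*(\cG\otimes F)-\deg R^1\pi_*(\cG\otimes F),
\]
where the degree of a torsion sheaf is its length. This is additive in exact sequences. We first compute $\delta(\cE_N^\vee)$ and then determine its sign.

\begin{prop}\label{prop:degree}
We have $\delta(\cE_N^\vee)=\rho e\,\big(\Card X[N]-s^2-2gs-1\big)$.
\end{prop}

\begin{proof}
Let $f$ be the numerical class of $\{\xi\}\times C$ and $h$ that of $X\times\{a\}$. Since $\Theta\cdot X=g$, the theorem of the cube gives
\[
\cL_m\equiv gm^2f+eh+m\cP,
\]
where $\cP$ is the restriction of the Poincar\'e bundle on $J\times J$, so that $\cP\cdot f=\cP\cdot h=0$. On $X\times X$ the Poincar\'e bundle has class $\pm(\Delta-\{\infty\}\times X-X\times\{\infty\})$, whose square is $-2g$. By Poincar\'e's formula $\Theta^{g-1}\equiv(g-1)!\,X$, the curve $C$ is numerically equivalent in $J$ to $(e/g)X$. Hence $\cP^2=-2e$ on $X\times C$, and $\cL_m^2=2e(g-1)m^2$.

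For a line bundle $\cM$ on $X\times C$, the Grothendieck--Riemann--Roch theorem reads
\[
\delta(\cM)=\tfrac12\rho\,\cM^2+\chi(F)\,\cM\cdot h.
\]
Recall that $\chi(F)=\rho e(1+1/s)$. If $D$ is a divisor of degree $d$ on $X$, we find
\begin{align*}
\delta\big(\cL_m^{-1}(D)\big)&=\rho e\big((g-1)m^2-d\big)+\rho e\Big(1+\frac1s\Big)(d-gm^2)\\
&=\frac{\rho e}{s}\big(d-(s+g)m^2\big).
\end{align*}
By \eqref{eq:jets} and \eqref{eq:E}, $\cE_N^\vee$ is an iterated extension of the line bundles $\cL_1^{-1}\otimes\omega^{-j}$ for $0\leq j<s$ and $\cL_{-s}^{-1}(T)$. Therefore
\begin{align*}
\delta(\cE_N^\vee)&=\frac{\rho e}{s}\Big(s\Card X[N]-(s+g)s^2-\sum_{j=0}^{s-1}\big(j(2g-2)+s+g\big)\Big)\\
&=\rho e\big(\Card X[N]-(s+g)(s+1)-(g-1)(s-1)\big),
\end{align*}
and $(s+g)(s+1)+(g-1)(s-1)=s^2+2gs+1$.
\end{proof}

Put $\cV=\pi_*(\cE_N^\vee\otimes F)$. The section $\sigma$ induces a homomorphism of vector bundles on $X$,
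\[
\phi\colon\cV\to H^0(C,F)\otimes_k\cO_X.
\]

\begin{prop}\label{prop:sign}
We have $\delta(\cE_N^\vee)\leq0$. If equality holds, then $R^1\pi_*(\cE_N^\vee\otimes F)=0$ and $\phi$ is injective on every fibre.
\end{prop}

\begin{proof}
Let $\cR=\ker\phi$. By Lemma~\ref{lem:F}, $R^1\pi_*(\cE_N^\vee\otimes F)$ is a torsion sheaf, so
\begin{equation}\label{eq:three}
\delta(\cE_N^\vee)=\deg\cR+\deg\phi(\cV)-\length R^1\pi_*(\cE_N^\vee\otimes F).
\end{equation}
As a subsheaf of a trivial bundle, $\phi(\cV)$ has degree at most zero, and it is a subbundle if its degree is zero. It remains to show that $\deg\cR<0$ unless $\cR=0$.

By Lemmas~\ref{lem:C} and~\ref{lem:F}, the geometric generic fibre of $\cR$ is
\[
H^0(C_\Omega,K\otimes F)=H^0(C_\Omega,K'\otimes F)\subseteq H^0(C_\Omega,U_s^\vee\otimes F).
\]
So the map from $\cR$ to the vector bundle $\pi_*(\cL_{-s}^{-1}(T)\otimes F)$ vanishes generically, and hence vanishes. Thus $\cR\subseteq\pi_*(\cU_s^\vee\otimes F)$.

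Filter $\cR$ by the subsheaves $\cR_j=\cR\cap\pi_*(\cU_j^\vee\otimes F)$ for $0\leq j\leq s$. The section $\sigma_1$ of $\cU_1=\cL_1$ is non-zero on $\{\infty\}\times C$, since $C\not\subseteq\Theta$. So $\phi$ is injective on $\pi_*(\cL_1^{-1}\otimes F)$, and $\cR_1=0$. For $j\geq2$, the dual of \eqref{eq:jets} gives injections
\[
\cR_j/\cR_{j-1}\hookrightarrow\pi_*(\cL_1^{-1}\otimes F)\otimes\omega^{1-j}\hookrightarrow H^0(C,F)\otimes_k\omega^{1-j}.
\]
Since $\deg\omega>0$, each non-zero quotient $\cR_j/\cR_{j-1}$ has negative degree, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Propositions~\ref{prop:degree} and~\ref{prop:sign} give
\[
\Card X[N]\leq s^2+2gs+1=N^2+2(g-1)(N-1).\qedhere
\]
\end{proof}

\section{The case of equality}\label{sec:equality}

In the three Lemmas of this section we assume that $N\geq3$ and that equality holds in \eqref{eq:main}. Then $s\geq2$, and the second assertion of Proposition~\ref{prop:sign} applies. In particular $H^0(C_\Omega,K\otimes F)=0$.

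Note that $U_2$ is the first order deformation of $L_\eta$ obtained by moving $\eta$ along the tangent vector $Nv$, and that $\sigma_2$ is the corresponding deformation of $t_\eta^*\vartheta$.

\begin{lemma}\label{lem:stable}
The integer $N$ is invertible in $k$, and $K$ is stable.
\end{lemma}

\begin{proof}
If $Nv=0$, then $U_2\cong L_\eta\oplus L_\eta$ with $\sigma_2=(t_\eta^*\vartheta,0)$. So $K$ contains a subbundle of $E^\vee$ isomorphic to $L_\eta^{-1}$. But $\chi(C_\Omega,L_\eta^{-1}\otimes F)=\rho(\tau-e)>0$, which contradicts $H^0(C_\Omega,K\otimes F)=0$. Hence $N$ is invertible in $k$.

Suppose that $G\subseteq K$ has rank $c$ with $0<c<s$, and that $\mu(G)\geq-1-1/s$. By Corollary~\ref{cor:slope}, $G\subseteq U_s^\vee$. Write $\det G\cong L_\eta^{-c}(-D)$ as in \eqref{eq:det}, using the filtration by the $U_j^\vee$. Then $D\cdot\Theta^{g-1}\leq g!\,c/s<g!$. By Lemma~\ref{lem:small}, $D$ misses a translate $B'$ of a non-zero abelian subvariety $B$.

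Let $j$ be minimal such that $G_j=G\cap U_j^\vee$ is non-zero. We have $j\geq2$, because $\sigma$ is injective on $U_1^\vee$. The sheaf $G_j$ embeds in $U_j^\vee/U_{j-1}^\vee\cong L_\eta^{-1}$, and its double dual is $L_\eta^{-1}(-D_j)$ with $0\leq D_j\leq D$. The inclusion of $G_j$ in the vector bundle $U_j^\vee$ extends to the double dual. Over $B'$ it therefore splits the surjection $U_j^\vee\to L_\eta^{-1}$. So the extension $U_j^\vee/U_{j-2}^\vee$ of $L_\eta^{-1}$ by itself splits over $B'$.

Multiplication by $z^{j-2}$, where $z$ is a local parameter of $X_\Omega$ at $\eta$, identifies $U_2$ with the kernel of $U_j\to U_{j-2}$. Hence the extension $U_2$ of $L_\eta$ by itself splits over $B'$. But its class in $H^1(B',\cO)\cong H^1(B,\cO)$ is, up to a non-zero scalar, $N\,\mathrm d\lambda(v)$. This is non-zero by Lemma~\ref{lem:generic}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:codim}
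The scheme $Z$ has an irreducible component of codimension two.
\end{lemma}

\begin{proof}
Let $\xi\in X(k)$, and let $E_\xi$ be the restriction of $\cE_N$ to $\{\xi\}\times C$. By Proposition~\ref{prop:sign} and base change, $H^1(E_\xi^\vee\otimes F)=0$, and $\sigma$ induces an injection
\begin{equation}\label{eq:inj}
H^0(E_\xi^\vee\otimes F)\hookrightarrow H^0(F).
\end{equation}
The source has dimension $N\rho(\tau-e)=\rho\tau=\chi(F)$. In particular $\sigma$ is not identically zero on $\{\xi\}\times C$; let $D_\xi$ be its divisor of zeros. The image of $E_\xi^\vee\otimes F$ in $F$ is $F(-D_\xi)$, so $H^1(F(-D_\xi))=0$ and $h^0(F(-D_\xi))=\chi(F)-\rho\deg D_\xi$. Since \eqref{eq:inj} factors through $H^0(F(-D_\xi))$, we see that $D_\xi=0$ and that \eqref{eq:inj} is bijective.

Thus $\cK=\ker(\sigma\colon\cE_N^\vee\to\cO_{X\times C})$ is a subbundle, and $\cK_\xi\otimes F$ has no cohomology for any $\xi\in X(k)$. By the theorem of the square,
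\[
\det\cK_\xi\cong(L_\xi^{-s}\otimes L_{-s\xi}^{-1})|_C\cong L_0^{-N}|_C
\]
is constant. So all the $\cK_\xi$ have the same Jordan--H\"older factors, by Theorem~\ref{theo:Faltings}~\case{b}. The geometric generic fibre $K|_C$ is stable by Lemmas~\ref{lem:stable} and~\ref{lem:C}~\case{iii}, and stability is an open condition. Hence all the $\cK_\xi$ are isomorphic to a single stable bundle $K_0$.

For general $\xi$ the projection $\cK_\xi\to L_{-s\xi}^{-1}|_C$ is non-zero, since otherwise $\sigma_s$ would vanish on $\{\xi\}\times C$. By semicontinuity, $\Hom(K_0,L_{-s\xi}^{-1}|_C)\neq0$ for every $\xi$. Taking $\xi=\infty$ gives $\Hom(K_0,L_0^{-1}|_C)\neq0$. So every closed fibre of $\cK$ has a non-zero map to $L_0^{-1}|_C$, and then so does the generic fibre. By Lemma~\ref{lem:C}~\case{iv},
\begin{equation}\label{eq:hom}
H^0(J_\Omega,K^\vee\otimes L_0^{-1})\neq0.
\end{equation}

Now suppose that $Z$ is empty or has codimension at least three. Then $\mathcal Ext^1(\cI_Z,\cO)=\mathcal Ext^2(\cO_Z,\cO)=0$. Dualizing $0\to K\to E^\vee\to\cI_Z\to0$ and twisting, we obtain an exact sequence
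\[
0\to L_0^{-1}\to E\otimes L_0^{-1}\to K^\vee\otimes L_0^{-1}\to0.
\]
The middle term is an iterated extension of non-trivial elements of $\Pic^0(J_\Omega)$, so it has no non-zero sections. Also $H^1(J_\Omega,L_0^{-1})=0$, since $g\geq2$. This contradicts \eqref{eq:hom}.
\end{proof}

\begin{lemma}\label{lem:mX}
Multiplication by $m$ maps $X$ into itself for $m=1-N$ or for $m=1+N$.
\end{lemma}

\begin{proof}
We use an infinitesimal form of Weil's classical decomposition of the intersection of two translates of $\Theta$. Let $\kappa\in J$ be the class of $\omega(-(2g-2)[\infty])$, so that $\kappa-\Theta=\Theta$.

Let $a\in Z(\Omega)$. The vanishing of $\sigma'$ says that $a-s\eta\in\Theta$. Since $N$ is invertible in $k$, the vanishing of $\sigma_2$ says that $a+\eta\in\Theta$ and that $v$ lies in the Zariski tangent space of $\Theta$ at that point. Let $M$ be the line bundle of degree $g-1$ on $X_\Omega$ corresponding to $a+\eta$. If $h^0(M)=1$, this tangent space is the hyperplane defined by the product of the sections of $M$ and of $\omega\otimes M^{-1}$ (see \cite{Ke73}), so one of these sections vanishes at $\eta$. If $h^0(M)\geq2$, some non-zero section of $M$ vanishes at $\eta$ anyway. Therefore, as sets,
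\[
Z\subseteq W_{g-2}\cup(\kappa-2\eta-W_{g-2}).
\]
Both sets on the right are irreducible of codimension two, so $Z$ contains one of them by Lemma~\ref{lem:codim}. We also have $Z-s\eta\subseteq\Theta$. In the first case this gives $W_{g-2}+(1-N)\eta\subseteq\Theta$. In the second, using $\kappa-\Theta=\Theta$, it gives $W_{g-2}+(1+N)\eta\subseteq\Theta$.

Finally, $W_{g-2}+x\subseteq\Theta$ implies $x\in X$. For suppose that the line bundle $M'$ of degree one corresponding to $x$ has no non-zero sections. Then $h^0(\omega\otimes M'^{-1})=g-2$, so $h^0(M'(D))=h^0(\omega\otimes M'^{-1}(-D))=0$ for a general effective divisor $D$ of degree $g-2$. We conclude that $m\eta\in X(\Omega)$ for one of the two values of $m$. As $\eta$ is the generic point, the Lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:equality}]
\case{a} Suppose that equality holds. Let $m$ be as in Lemma~\ref{lem:mX}, and let $\varphi\colon X\to X$ be the induced map. Its fixed points are exactly the points of $X[N]$. Since $[m]^*\Theta\equiv m^2\Theta$, it has degree $m^2>1$. By the Hurwitz formula and $g\geq2$, it is purely inseparable. So $p>0$ and $q=|m|$ is a power of $p$.

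Thus $\varphi$ is the relative Frobenius $X\to X^{(q^2)}$ followed by an isomorphism $X^{(q^2)}\to X$. This isomorphism defines a $q^2$-linear bijection of $H^0(X,\omega^3)$, which has a basis of fixed vectors because $k$ is algebraically closed. In these coordinates the tricanonical curve is defined over $\bF_{q^2}$, and $\varphi$ is its Frobenius endomorphism. The point $\infty$ is fixed by $\varphi$, so it is rational. The Frobenius endomorphism of $J$ agrees with multiplication by $m$ on $X$, and hence on $J$. The trace formula now gives
\[
\Card X[N]=\Card X(\bF_{q^2})=m^2+1-2gm.
\]
For $m=1+N$ this is $N^2-2(g-1)(N+1)$, which is too small. So $m=1-N$, $q=N-1$, and the model is maximal.

Conversely, suppose that $X$ is maximal over $\bF_{q^2}$ and that $\infty$ is rational. The Frobenius endomorphism of $J$ is semisimple and all its eigenvalues are $-q$, so it is multiplication by $-q$. Hence $X[q+1]=X(\bF_{q^2})$, and this set has $q^2+1+2gq$ elements.

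\case{b} If $X[2]\neq\{\infty\}$, then $|2[\infty]|$ defines a separable double cover of the projective line, and $X[2]$ is its set of ramification points. By the Hurwitz formula there are $2g+2$ of these if $p\neq2$, and fewer if $p=2$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Comparison with earlier bounds}
If $N\geq2g-1$, then $2(g-1)\leq N-1$, and Theorem~\ref{theo:main} gives
\[
\Card X[N]\leq N^2+(N-1)^2<2N^2.
\]
This is smaller than the bound of Theorem~\ref{theo:old} whenever the latter applies.

The right hand side of \eqref{eq:main} is less than $g(N-1)^2$ exactly when $(g-1)s^2>2gs+1$. This holds for all $g\geq2$ once $N\geq6$. For $3\leq N\leq5$ the bound of \cite{Bo23}, when it applies, can be the better one.

For $g=2$ we obtain
\[
\Card X[N]\leq N^2+2N-2=\tfrac32N^2-\tfrac12(N-2)^2.
\]
This improves Pareschi's bound for every $N\geq3$ and extends it to all characteristics.

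\subsection{Curves attaining the bound}
Let $q\geq3$ be a power of $p$. The Hermitian curve $w^{q+1}=u^{q+1}+1$ has genus $q(q-1)/2$ and is maximal over $\bF_{q^2}$. With a rational base point it has $\Card X[q+1]=q^3+1$. In this example the term $2(g-1)(N-1)$ of \eqref{eq:main} dominates. In the next one, the term $N^2$ does.

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Let $q$ be one of the infinitely many primes congruent to $-1$ modulo $4g+2$. The curve $y^2=x^{2g+1}+1$ over $\bF_{q^2}$ has genus $g$. It is covered by the Hermitian curve via $x=u^{(q+1)/(2g+1)}$, $y=w^{(q+1)/2}$. Its Frobenius eigenvalues are therefore all equal to $-q$, so it is maximal. Hence equality holds in \eqref{eq:main} for $N=q+1$. The last assertion follows because a polynomial which is non-negative at infinitely many positive integers is non-negative at all large ones.
\end{proof}

When $N\geq3$ and there is no maximal curve of genus $g$ over a field with $(N-1)^2$ elements, Theorem~\ref{theo:equality} shows that \eqref{eq:main} is strict. We do not determine the largest value of $\Card X[N]$ for such pairs $(g,N)$.

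\subsection{The curve $y^3-y=x^4$}
Suppose $p\neq2$, and take the point at infinity of this plane quartic as base point. Here $g=3$, and for $N=4$ our bound is $28$. It is shown in \cite[\S~7.7.2]{Bo22} that $\Card X[4]=28$ when $p=3$. So in that characteristic the curve has a maximal model over $\bF_9$.

The same count is stated there for $p\neq3$. That would contradict Theorem~\ref{theo:equality}, but it is an overcount. Since $4[\infty]$ is a line section, $X[4]$ is the set of hyperflexes. At a finite point with $3y^2=1$ the tangent line passes through $\infty$, so such a point is not a hyperflex. At the other finite points $x$ gives a local parameter, and the second Hasse derivative of $y$ with respect to $x$ is
\[
\frac{6x^2(y^2+1)^2}{(3y^2-1)^3}.
\]
For $p\neq2,3$ this vanishes only at the three points with $x=0$ and the eight points with $y^2=-1$. Thus only one of the points above each root of $x^8+4$ can contribute, and $\Card X[4]\leq12$.

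\end{document}
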